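\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{On the existence of spherical and non-abelian T-duals\\ in higher twisted K-theory}
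\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we extend T-duality in integral K-theory to principal bundles of all compact connected Lie groups with torsion-free fundamental group, over any finite complex, with higher twists as flux. We then decide when a T-dual exists. A twist determines an ideal in the K-theory of the total space. For Chern--Simons twists on principal bundles, and for all fibrewise trivial twists on K-oriented odd sphere bundles, a T-dual exists after multiplication by a torus if and only if this ideal is closed under exterior powers. Finally we determine all spherical T-duals of such a sphere bundle.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The aim of this paper is to decide when a bundle with flux has a T-dual in integral K-theory, if its fibre is a sphere or a non-abelian compact Lie group. For principal circle bundles a T-dual always exists, and it is governed by the exchange
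\[
c_1(\hat Z)=\pi_*H,\qquad c_1(Z)=\hat\pi_*\hat H .
\]
We will see that this exchange persists for other fibres once it is read in the K-theory of the base, and that the obstruction to finding a dual comes from the exterior power operations. We first recall the background.

Topological T-duality for circle bundles, with its isomorphism of twisted K-theories, is due to Bouwknegt, Evslin and Mathai \cite{BEM04}. Bunke and Schick \cite{BS} described it by a Thom class and proved existence and uniqueness by means of a classifying space. Torus bundles were treated in \cite{MR,BRS}, where a T-dual torus bundle exists exactly when the flux has at most one leg along the fibres.

Spherical T-duality, for principal $SU(2)$-bundles with a flux of degree $7$, was introduced in \cite{BEM14}. There it was found that T-duals can be missing, and both the missing duals and the extension to higher rank were raised as open problems. The duality was implemented by a virtual line bundle in \cite{BEM18}, and Macdonald, Mathai and Saratchandran \cite{MMS} computed it in higher twisted K-theory for $S^{2n-1}$-bundles over torsion-free $2n$-manifolds. In these K-theoretic results the dimension of the base exceeds that of the fibre by at most one. This restriction allows a cohomology class to be used as a twist, which is impossible in general \cite{AGG}. Indeed, Lind, Sati and Westerland \cite{LSW} showed that a cohomology theory satisfying T-duality for higher spheres, with cohomology classes as twists, must be rational. Over the reals the theory has gone further. The dual sphere may change dimension \cite{CHU}, and Cavalcanti \cite{Cav} has treated transgressive fibrations, including frame bundles.

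Here we work integrally, over any finite complex $M$, and the flux is a higher twist. Let $G$ and $\hat G$ be compact connected Lie groups of the same rank $r$, with torsion-free fundamental groups. A principal $G$-bundle $P$ has $r$ characteristic classes in $\tilde K^0(M)$, and we show that a twist $\tau$ of Chern--Simons type on $P$ has $r$ flux classes in the same group. Whenever these are the characteristic classes of a principal $\hat G$-bundle $\hat P$, we construct a dual twist and an isomorphism
\[
K^{\bullet+r}_{\tau}(P)\cong K^{\bullet}_{\hat\tau}(\hat P)
\]
(Theorem \ref{duality}). The two groups need not be related in any other way.

The main result concerns existence. To a twist $\tau$ on any bundle $Y\to M$ we attach an ideal $\cI(\tau)\subset K^0(Y)$, the \emph{flux ideal}. Let $(Y,\tau)$ be a principal bundle with a Chern--Simons twist, or a K-oriented odd sphere bundle with any twist that is trivial on the fibres. We prove in Theorem \ref{existence} that
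\[
(Y\times T^k,\tau)\text{ has a T-dual for some }k
\quad\Longleftrightarrow\quad
\lambda^j\,\cI(\tau)\subset\cI(\tau)\text{ for all }j\geq1 .
\]
When the condition holds, the dual is an explicit principal bundle for a product of unitary groups. When it fails, there is no T-dual with any fibre at all. For a circle bundle with ordinary flux the ideal is generated by a line bundle minus $1$, which explains why no duals are missing there.

For sphere bundles we also solve the problem without the torus factor. The twist has a single flux class in $\tilde K^0(M)$, and the spherical T-duals are exactly the K-oriented sphere bundles having this Euler class (Theorem \ref{spherical}). Over $S^{2n}$ with $n\neq1,2,4$, the odd fluxes left out of \cite{MMS} have no spherical T-dual. After multiplication by a torus, they are dual to $U(n)$-bundles.

The definition of T-duality and the use of the fibrewise join are adapted from \cite{BS,BRS}, the kernel from \cite{BEM18}, and the class of transgressive bundles from \cite{Cav}. The new ingredients are the flux ideal, and an extension of the product $c_1\cup c_1$ from line bundles to all of K-theory, with values in the cohomology theory that classifies higher twists.

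\section{Preliminaries}\label{prelims}

We collect here the facts on higher twists and K-theory that are used later. Throughout, $M$ is a connected finite CW complex. Bundles over $M$ have connected fibres with the homotopy type of a finite complex.

Let $BU_\otimes$ be the infinite loop space of virtual line bundles under tensor product, and let $h^*$ be the associated cohomology theory. For connected $X$ we have $h^0(X)=1+\tilde K^0(X)$. The group $h^1(X)$ of \emph{higher twists} classifies the $\mathcal O_\infty\otimes\mathcal K$-bundles with trivial monodromy on $K_0$ of the fibre \cite{DP}. Finally
\[
h^2(X)=[X,\BB],\qquad \BB=B^2BU_\otimes,
\]
where $\pi_k\BB$ is $\ZZ$ for even $k\geq4$ and is zero otherwise. The inclusion of line bundles deloops to a map $K(\ZZ,4)\to\BB$. The rational character $\log\ch$ deloops to a homomorphism $h^2(X)\to\prod_kH^{2k}(X;\QQ)$, which is injective if $X$ has only even cells, finitely many in each dimension.

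For a bundle $\pi:Y\to M$, we write $h^*(M,Y)$ and $K^*(M,Y)$ for the reduced groups of the mapping cone of $\pi$. There is an exact sequence
\begin{equation}\label{les}
h^1(M)\xrightarrow{\pi^*}h^1(Y)\xrightarrow{\delta}h^2(M,Y)\to h^2(M).
\end{equation}

A twist $\tau$ on $Y$ determines a local system $L_\tau$ of invertible modules over the K-theory spectrum $K$, and $K^j_\tau(Y)=\pi_{-j}\Gamma(Y;L_\tau)$ \cite{ABG}. This agrees with the operator algebraic definition \cite{Pennig,HS}. The functor $\pi^*$ on local systems has a left adjoint $\pi_!$ and a right adjoint $\pi_*$. Their stalks are the twisted homology and cohomology of the fibres, and both commute with base change. If the fibres are closed $d$-manifolds and the vertical tangent bundle is spin$^c$, Poincar\'e duality gives $\pi_!L_\tau\simeq\Sigma^d\pi_*L_\tau$ \cite{MS}.

An ideal of $K^0(X)$ consisting of classes of rank zero is a \emph{$\lambda$-ideal} if it is closed under all $\lambda^j$ with $j\geq1$, or equivalently under all the operations $\gamma^j$. Kernels of pullback maps are $\lambda$-ideals, and so are sums and products of $\lambda$-ideals. The smallest $\lambda$-ideal containing classes $a_i$ is generated by the $\gamma^j(a_i)$. The ring $K^0(BU)$ is the power series ring on the $\gamma^j$ of the tautological class.

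Let $G$ be a compact connected Lie group of rank $r$ with torsion-free fundamental group, and let $I\subset R(G)$ be the augmentation ideal. Then $I/I^2$ is free of rank $r$, and we choose $\rho_1,\dots,\rho_r\in I$ giving a basis. Hodgkin's theorem \cite{Hod} says that $K^*(G)$ is the exterior algebra on the corresponding classes in $K^{-1}(G)$. The completion theorem \cite{AS} gives $K^0(BG)=\ZZ[[\rho_1,\dots,\rho_r]]$ and $K^1(BG)=0$. For $U(N)$ we take $\rho_j=\gamma^j(\mathbb C^N-N)$, with $1\leq j\leq N$. All groups below are of this kind.

\section{Higher twists and the cup product}

The goal of this section is to construct the product on which the duality rests. For torus bundles, T-dual fluxes arise from trivialisations of $\sum c_i\cup\hat c_i\in H^4(M;\ZZ)$ \cite{BRS}. We need a substitute in which the factors are K-theory classes and the product lies in $h^2(M)$.

Let $U=\Omega BU$, and let $x$ and $\hat x$ be the tautological classes in $K^{-1}$ of the two factors of $U\times U$. Both have square zero. We use Bott periodicity without comment, and choose orientations so that the first two conditions below agree on the bottom cell $S^4$.

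\begin{proposition}\label{kappa}
There is a pointed map $\kappa:BU\wedge BU\to\BB$ with the following properties.
\begin{enumerate}
\item Its restriction to $\Sigma U\wedge\Sigma U$ is adjoint to the virtual line bundle $1+x\hat x$, regarded as a map $U\wedge U\to\Omega^2\BB=BU_\otimes$.
\item Its restriction to $\CP^\infty\wedge\CP^\infty$ is the cup product, followed by $K(\ZZ,4)\to\BB$.
\item It is invariant, up to homotopy, under the exchange of the factors.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R=\Sigma\CP^\infty_+\to U$ be the reflection map. The composite $\Sigma R\to\Sigma U\to BU$ classifies the product of the Bott class with the tautological line bundle. Its Chern character shows that $c_k$ restricts to a generator of $H^{2k}(\Sigma R;\ZZ)$, while all products restrict to zero. On $\CP^\infty$, the only Chern monomials that survive are the powers of $c_1$.

Put $X=BU\wedge BU$, and let $X_0$ be the union of $\Sigma R\wedge\Sigma R$ and $\CP^\infty\wedge\CP^\infty$ along their bottom cells. The tensor products of Chern monomials form a basis of $\tilde H^*(X;\ZZ)$. The elements $c_i\otimes c_j$ and $c_1^i\otimes c_1^j$ restrict to a basis of $\tilde H^*(X_0;\ZZ)$, and the others restrict to zero. Hence $H^*(X,X_0;\ZZ)$ is concentrated in even degrees, and it has a basis that is permuted by the exchange map $\sigma$.

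Conditions (1) and (2) prescribe a map $X_0\to\BB$. The obstructions to extending it over $X$ lie in the groups $H^{k+1}(X,X_0;\pi_k\BB)$, which all vanish. Let $\kappa$ be an extension.

On $X_0$ the rational character of $\kappa$ is symmetric, so $\kappa-\sigma^*\kappa$ comes from $h^2(X,X_0)$. This group is complete for the skeletal filtration, with graded pieces $H^{2k}(X,X_0;\ZZ)$, and it injects into $h^2(X)$. In a permutation module every anti-invariant element has the form $b-\sigma^*b$. By successive approximation we can therefore change $\kappa$ by an element of $h^2(X,X_0)$ so that (3) holds.

It remains to check (1) on all of $U\wedge U$. Let $\cP$ be the adjoint in question. Restriction to $\Sigma U$ kills decomposable classes, so $\log\ch\cP$ lies in $\mathrm{Prim}\otimes\mathrm{Prim}$, where $\mathrm{Prim}\subset H^*(U;\QQ)$ is the space of primitives. The same is true of $\log\ch(1+x\hat x)=\ch(x)\ch(\hat x)$. These two classes agree on $R\wedge R$, and $\mathrm{Prim}$ injects into $H^*(R;\QQ)$. So they are equal. The Chern character is injective on $K^0(U\wedge U)$, and thus $\cP=1+x\hat x$.
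\end{proof}

We fix such a map $\kappa$ once and for all. It is not claimed to be additive in either variable.

\section{Non-abelian T-duality}

In this section we define T-duality for bundles with arbitrary fibres, describe the twists to be dualised, and construct their duals.

\subsection{T-dual pairs}

Let $\pi:Y\to M$ and $\hat\pi:\hat Y\to M$ be bundles with fibres $F$ and $\hat F$, carrying twists $\tau$ and $\hat\tau$. Let $p$ and $\hat p$ be the projections of $W=Y\times_M\hat Y$ to $Y$ and $\hat Y$. Suppose that $u$ is a homotopy from $p^*\tau$ to $\hat p^*\hat\tau$. Over a point of $M$, its existence forces $\tau|_F$ and $\hat\tau|_{\hat F}$ to be trivial. After trivialising them, $u$ becomes a virtual line bundle $\cP$ on $F\times\hat F$, which we call the \emph{kernel} of $u$.

\begin{definition}
The homotopy $u$ is a \textbf{T-duality} if the slant product
\[
K_*(F)\to K^{-*}(\hat F),\qquad z\mapsto\cP/z,
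\]
is bijective. In this case $(\hat Y,\hat\tau)$ is a \textbf{T-dual} of $(Y,\tau)$.
\end{definition}

A change of trivialisations multiplies $\cP$ by units from $F$ and $\hat F$, so it does not affect the condition. The equivalence $u:p^*L_\tau\to\hat p^*L_{\hat\tau}$ is adjoint to a map
\begin{equation}\label{Phi}
\Phi_u:\pi_!L_\tau\to\hat\pi_*L_{\hat\tau},
\end{equation}
which is the slant product on stalks. So $u$ is a T-duality exactly when $\Phi_u$ is an equivalence. Taking sections and applying Poincar\'e duality gives the following.

\begin{proposition}\label{iso}
Suppose that the fibres of $Y$ are closed $d$-manifolds and that its vertical tangent bundle is spin$^c$. Then a T-duality induces an isomorphism
\[
\hat p_!\circ u\circ p^*:K^{\bullet+d}_\tau(Y)\to K^\bullet_{\hat\tau}(\hat Y).\qed
\]
\end{proposition}

\subsection{Transgressive bundles and linear twists}

A class $t\in K^0(M,Y)$ is represented by a map $e:M\to BU$, together with a continuous family of paths $t_y$ from $e(\pi y)$ to the base point, for $y\in Y$. We call $e\in\tilde K^0(M)$ its \emph{Euler class}. We may assume that $e$ is pointed. Over the base point of $M$ the paths are then loops, and they define a class $x\in K^{-1}(F)$. For any $a\in\tilde K^0(M)$, the paths $s\mapsto\kappa(t_y(s),a(\pi y))$ define a class $\kappa(t,a)\in h^2(M,Y)$, whose image in $h^2(M)$ is $\kappa(e,a)$.

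\begin{definition}
A \textbf{transgressive bundle} of rank $r$ is a bundle $Y\to M$ with classes $t_1,\dots,t_r\in K^0(M,Y)$ such that $K^*(F)$ is the exterior algebra over $\ZZ$ on $x_1,\dots,x_r$. A twist $\tau$ on $Y$ is \textbf{linear}, with \textbf{flux classes} $\hat e_1,\dots,\hat e_r\in\tilde K^0(M)$, if
\[
\delta\tau=\sum_i\kappa(t_i,\hat e_i).
\]
\end{definition}

A principal $G$-bundle $P$ is transgressive by Hodgkin's theorem. Here $e_i$ is the virtual bundle associated to $\rho_i$, and $t_i$ is its canonical trivialisation over $P$. An odd sphere bundle with a Thom class in K-theory is transgressive of rank one. A fibre product of transgressive bundles is transgressive.

\subsection{Chern--Simons twists}

We now identify the linear twists on a principal bundle $P$ in terms that involve neither $\kappa$ nor the $\rho_i$. Let $\cL=\Map_*(BG,\BB)$, and let $c:M\to BG$ classify $P$. The map $(\id,c)$ and the canonical nullhomotopy of $c\circ\pi$ send the mapping cone of $\pi$ to $M_+\wedge BG$. So every family of characteristic classes $\ell:M\to\cL$ has a transgression $\ell(P)\in h^2(M,P)$.

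\begin{definition}
A twist $\tau$ on $P$ is a \textbf{Chern--Simons twist} if $\delta\tau=\ell(P)$ for some $\ell:M\to\cL$ that is nullhomotopic on the $1$-skeleton of $M$.
\end{definition}

If $G$ is a torus and $\BB$ is replaced by $K(\ZZ,4)$, these are the dualisable fluxes of \cite{BRS}.

\begin{proposition}\label{CS}
A twist on a principal $G$-bundle is linear if and only if it is a Chern--Simons twist.
\end{proposition}

\begin{proof}
A linear twist comes from $\ell=\sum\kappa(\rho_i,\hat e_i)$, and each $\hat e_i$ is trivial on the $1$-skeleton.

For the converse, put $\hat R=K^0(BG)$, with augmentation ideal $\hat I$. Let $D\subset\hat R^r$ consist of the tuples with $a_i\in\ZZ[[\rho_1,\dots,\rho_i]]$. Then $a\mapsto\sum\rho_ia_i$ is a bijection $D\to\hat I$. A free presentation of $D$ gives a $K$-module with $\pi_0=D$ and $\pi_1=0$, and a map from it to $F(BG_+,K)^r$ inducing the inclusion. Let $\cL'$ be the identity component of its infinite loop space. It maps to $\Map(BG,BU)^r$, and we define
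\[
\phi:\cL'\to\cL,\qquad \phi(a)=\sum_i\kappa(\rho_i,a_i).
\]
We claim that $\phi$ is an isomorphism on $\pi_k$ for $k\geq2$. For odd $k$ both groups vanish. For $k=2j$, the source is $\beta^jD$ and the target is $1+\beta^{j-1}\hat I$, where $\beta$ is the Bott class.

For $v\in\tilde K^0(X)$ and $a\in K^0(X)$, the class $\kappa(v,\beta a)$ lies in $\tilde h^2(S^2\wedge X_+)=h^0(X)$. Consider the universal case $X=BU\times(\ZZ\times BU)$. The class equals $1$ where $v=0$ or $a=0$. By Proposition \ref{kappa}(1), it equals $1\pm va$ on $\Sigma U\times(\ZZ\times BU)$, and this restriction detects the terms linear in the $\gamma^i(v)$. Therefore
\[
\kappa(v,\beta a)=1\pm va+\sum_\mu\mu\cdot R_\mu(a),
\]
where $\mu$ runs over the monomials of degree at least two in the $\gamma^i(v)$, and the $R_\mu$ are operations with $R_\mu(0)=0$. Such operations preserve closed $\lambda$-ideals. It follows that if all $a_i$ lie in $\hat I^m$, then
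\[
\phi_*(\beta^ja)\equiv1\pm\beta^{j-1}\sum_i\rho_ia_i\pmod{\beta^{j-1}\hat I^{m+2}}.
\]
So $\phi_*$ is an isomorphism on the graded pieces of complete filtrations, which proves the claim.

Thus $\cL'$ is weakly equivalent to the universal cover of the identity component of $\cL$. A family $\ell$ that is nullhomotopic on the $1$-skeleton lifts to $\cL'$, so that $\ell=\sum\kappa(\rho_i,a_i)$ with $a_i\in\tilde K^0(M\times BG)$. In $\ell(P)$, both arguments of $\kappa$ move along the paths that contract $c\circ\pi$. Retracting the second argument to the initial point of its path gives $\ell(P)=\sum\kappa(t_i,\hat e_i)$, where $\hat e_i=(\id,c)^*a_i$.
\end{proof}

\subsection{The T-duality isomorphism}

The following lemma constructs the dual twist. For later use, we do not assume that the classes $\hat x_i$ generate $K^*(\hat F)$.

\begin{lemma}\label{construct}
Let $\tau$ be a linear twist on a transgressive bundle $Y$, with flux classes $\hat e_1,\dots,\hat e_r$. Let $\hat Y$ be a bundle with classes $\hat t_i\in K^0(M,\hat Y)$ whose Euler classes are the $\hat e_i$. Then there is a twist $\hat\tau$ on $\hat Y$ with $\delta\hat\tau=\sum\kappa(\hat t_i,e_i)$, and a homotopy $u$ from $p^*\tau$ to $\hat p^*\hat\tau$ with kernel
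\[
\cP=\prod_{i=1}^r(1+x_i\hat x_i).
\]
\end{lemma}

\begin{proof}
Let $\omega=\sum\kappa(e_i,\hat e_i):M\to\BB$. Contracting the first arguments along the $t_i$ gives a nullhomotopy $n$ of $\pi^*\omega$. Contracting the second arguments along the $\hat t_i$ gives a nullhomotopy $\hat n$ of $\hat\pi^*\omega$.

By \eqref{les}, $\omega$ itself has a nullhomotopy $\eta$. The loops $\eta^{-1}*n$ form a twist on $Y$ with coboundary $\sum\kappa(t_i,\hat e_i)$. This twist differs from $\tau$ by a twist pulled back from $M$, which we absorb into $\eta$. So we may take $\tau=\eta^{-1}*n$. Put $\hat\tau=\eta^{-1}*\hat n$. Its coboundary is as stated, by Proposition \ref{kappa}(3).

For $(y,\hat y)\in W$, consider the square
\[
(s,s')\mapsto\sum_i\kappa\big(t_{i,y}(s),\hat t_{i,\hat y}(s')\big).
\]
Two of its edges are $n_y$ and $\hat n_{\hat y}$, and the other two are constant. These squares give a homotopy from $p^*n$ to $\hat p^*\hat n$, and hence the homotopy $u$. Over the base point of $M$ all four edges are constant, and the squares form a map $F\times\hat F\to\Omega^2\BB$. By Proposition \ref{kappa}(1), this map is $\prod(1+x_i\hat x_i)$.
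\end{proof}

Expanding the product gives $\cP=\sum_S\pm x_S\hat x_S$, where $S$ runs over the subsets of $\{1,\dots,r\}$. If $\hat Y$ is transgressive of rank $r$, the slant product therefore takes a basis to a basis. The vertical tangent bundle of a principal bundle is trivial, and $\dim G\equiv r\pmod 2$. Together with \eqref{les} and Proposition \ref{iso}, this proves the following theorem.

\begin{theorem}[Non-abelian T-duality]\label{duality}
Let $Y$ and $\hat Y$ be transgressive bundles of the same rank $r$, with Euler classes $e_i$ and $\hat e_i$. Then $Y$ carries a linear twist with flux classes $\hat e_i$ if and only if
\[
\sum_i\kappa(e_i,\hat e_i)=0\in h^2(M).
\]
Every such twist $\tau$ has a T-dual $(\hat Y,\hat\tau)$, where $\hat\tau$ is linear with flux classes $e_i$. In particular, if $Y=P$ and $\hat Y=\hat P$ are principal bundles for groups of rank $r$, then
\[
K^{\bullet+r}_\tau(P)\cong K^\bullet_{\hat\tau}(\hat P).\qed
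\]
\end{theorem}

For tori, Proposition \ref{kappa}(2) shows that the triples of \cite{BRS} are a special case. The obstruction vanishes whenever $M$ is a suspension, since $\kappa$ factors through the smash product. It also vanishes if $G$ and $\hat G$ are simply connected and $\dim M\leq7$, since $BG\wedge B\hat G$ is then $7$-connected. For example, any $E_8$-bundle and any $SU(9)$-bundle over a closed $7$-manifold carry T-dual twists.

\section{Existence of T-duals}

Theorem \ref{duality} requires a dual bundle with prescribed Euler classes. In this section we find the exact obstruction to the existence of a dual, when we are allowed to multiply by a torus that carries no flux.

\subsection{The flux ideal}

Let $\tau$ be a twist on a bundle $\pi:Y\to M$, trivial on the fibres. On $Y$ we form the local system
\[
\cE=L_\tau^{-1}\otimes\pi^*\pi_!L_\tau .
\]
The unit of the adjunction gives a map $\iota:K\to\cE$, whose fibre we denote by $\cJ$. Equivalently, let $q_1,q_2$ be the projections of $Y\times_MY$. Then $\cE$ is the fibrewise homology of $q_1$ twisted by $q_2^*\tau-q_1^*\tau$, and $\iota$ is the class of the diagonal.

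\begin{definition}
The \textbf{flux ideal} of $\tau$ is
\[
\cI(\tau)=\ker\big(\iota_*:K^0(Y)\to\pi_0\Gamma(Y;\cE)\big).
\]
Equivalently, it is the image of $\pi_0\Gamma(Y;\cJ)$ in $K^0(Y)$.
\end{definition}

Suppose that $u$ is any homotopy from $p^*\tau$ to $\hat p^*\hat\tau$. Pulling back \eqref{Phi} to $Y$, and then applying $u^{-1}$, gives a map
\begin{equation}\label{Psi}
\Psi:\cE\to L_\tau^{-1}\otimes p_*\hat p^*L_{\hat\tau}\simeq p_*K .
\end{equation}
The composite $L_\tau\to\pi^*\pi_!L_\tau\to p_*\hat p^*L_{\hat\tau}$ is adjoint to $u$. Hence $\Psi\circ\iota$ is the unit $K\to p_*K$, which induces $p^*:K^0(Y)\to K^0(W)$.

\begin{proposition}\label{necessary}
Let $F'$ be a connected finite complex, and pull $\tau$ back to $Y\times F'$. If $(Y\times F',\tau)$ has a T-dual $(\hat Y,\hat\tau)$, then
\[
\cI(\tau)=\ker\big(K^0(Y)\to K^0(Y\times_M\hat Y)\big).
\]
In particular $\cI(\tau)$ is a $\lambda$-ideal.
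\end{proposition}

\begin{proof}
For a T-duality, the map \eqref{Psi} is an equivalence. Restrict it from $Y\times F'$ to $Y\times\{*\}$. Its source becomes $\cE\wedge F'_+$, and the class of the diagonal becomes $\iota$ followed by the split inclusion of $\cE$. Its target becomes $p_*K$, for $p:Y\times_M\hat Y\to Y$. So $\iota_*$ and $p^*$ have the same kernel.
\end{proof}

\subsection{The flux ideal of a linear twist}

Now let $Y$ be transgressive and let $\tau$ be linear. We suppress $\pi^*$ and regard the flux classes $\hat e_i$ as elements of $K^0(Y)$. Let $\fl\subset K^0(Y)$ be the $\lambda$-ideal they generate, and let $\fm=\tilde K^0(Y)$, a nilpotent $\lambda$-ideal. The next lemma shows that $\cI(\tau)$ contains the flux classes up to terms of higher order.

\begin{lemma}\label{generators}
There are sections $s_1,\dots,s_r$ of $\cJ$ whose images $f_i\in\cI(\tau)$ satisfy
\[
f_i\equiv\hat e_i\pmod{\fm\fl}.
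\]
The value $z_i\in\tilde K_1(F)$ of $s_i$ at a point satisfies $\langle z_i,x_l\rangle=\pm\delta_{il}$.
\end{lemma}

\begin{proof}
We pass to a universal flux. For $(y,y')\in Y\times_MY$, the paths $t_{i,y}$ and $t_{i,y'}$ form a loop in $BU$. This defines classes $\xi_i\in K^{-1}(Y\times_MY)$, which vanish on the diagonal and restrict to $x_i$ on the fibres of $q_1$. By the Leray--Hirsch theorem, $K^*(Y\times_MY)=K^*(Y)\otimes\Lambda$, where $\Lambda=\Lambda(\xi_1,\dots,\xi_r)$.

Let $B=BU^r$, with tautological classes $v_1,\dots,v_r$. The loops $\sum\kappa(\xi_i,v_i)$ define a twist on $(Y\times_MY)\times B$, trivial on the diagonal. Its fibrewise homology is a local system $\cE'$ on $Y\times B$, and the diagonal gives a map $\iota':K\to\cE'$ with fibre $\cJ'$. Write $\tau=\eta^{-1}*n$ as in the proof of Lemma \ref{construct}. In $q_2^*\tau-q_1^*\tau$ the path $\eta$ cancels, and what remains is $\sum\kappa(\xi_i,\hat e_i)$. So $\iota$ is the pullback of $\iota'$ along $(\id,\hat e):Y\to Y\times B$.

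Filter $\Gamma(Y\times B;\cE')$ by the skeleta of $B$. The resulting spectral sequence is a module over $H^*(B;\ZZ)$, and
\[
E_2=H^*(B;\ZZ)\otimes K^*(Y)\otimes\Lambda^\vee .
\]
Consider a generator $S^{2m}\to B$ of the homotopy of the $l$th factor. By Proposition \ref{kappa}(1), the twist over this sphere has clutching function $1+\xi_l\theta$, where $\theta\in K^{-1}(S^{2m-1})$ suspends to $v_l$. So the differential in the Wang sequence over this sphere is
\begin{equation}\label{wang}
z\mapsto\pm v_l\,(\xi_l\cap z),
\end{equation}
with a sign that does not depend on $m$ or $l$.

Taking $m=1$, we see that $d_2$ is the Koszul differential of $c_1(v_1),\dots,c_1(v_r)$. These classes belong to a set of polynomial generators of $H^*(B;\ZZ)$, so
\[
E_3=K^*(Y)\otimes H^*(B;\ZZ)/\big(c_1(v_1),\dots,c_1(v_r)\big).
\]
The spectral sequence for $K^*(Y\times B)$ collapses, and $\iota'$ maps it onto this page. Hence our spectral sequence collapses at $E_3$, and it converges strongly \cite{Bo}. On associated graded groups, $\iota'_*$ is onto and kills $c_1(v_i)$. Correcting $v_i$ by elements of higher and higher filtration, we obtain $f'_i\in\ker\iota'_*$ that agrees with $v_i$ on $Y\times B^{(2)}$. Lift $f'_i$ to a section $s'_i$ of $\cJ'$, and let $z_i\in\tilde K_1(F)$ be its value at a point $(y,*)$.

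Restrict to $\{y\}\times S^{2m}$, for the sphere considered above. The image of a section of $\cJ'$ in $K^0(S^{2m})$ is the coefficient of the point class in \eqref{wang}. Thus $f'_i$ restricts to $\pm\langle z_i,x_l\rangle v_l$. The case $m=1$ shows that $\pm\langle z_i,x_l\rangle=\delta_{il}$. Hence $f'_i-v_i$ vanishes on all these spheres.

Now $f'_i-v_i$ is a power series over $K^0(Y)$ in the $\gamma^j(v_l)$, with no constant term. On $S^{2m}$ the class $\gamma^j(v_l)$ is zero for $j>m$ and nonzero for $j=m$, and all products vanish. So every linear coefficient of this power series has rank zero. Pulling $s'_i$ and $f'_i$ back to $Y$ proves the lemma.
\end{proof}

\begin{corollary}\label{contains}
If $\cI(\tau)$ is a $\lambda$-ideal, then $\fl\subset\cI(\tau)$.
\end{corollary}

\begin{proof}
The $\lambda$-ideal $\cI(\tau)+\fm\fl$ contains the $\hat e_i$, so it contains $\fl$. Iterating gives $\fl\subset\cI(\tau)+\fm^k\fl$ for all $k$, and $\fm$ is nilpotent.
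\end{proof}

\subsection{The existence theorem}

Choose $N\geq1$ such that each flux class has the form $\hat e_i=[V_i]-N$, with $V_i$ a complex vector bundle of rank $N$ on $M$. Any $N\geq\frac12\dim M$ will do. Let $\hat P$ be the principal $U(N)^r$-bundle of frames of $V_1,\dots,V_r$, and put $k=r(N-1)$. Then $\hat P$ is transgressive of rank $r+k$. We order its Euler classes so that the first $r$ are the flux classes, and $\hat e_{r+1},\dots,\hat e_{r+k}$ are the classes $\gamma^j(\hat e_i)$ with $2\leq j\leq N$.

The bundle $Y\times T^k$ is also transgressive of rank $r+k$, and its last $k$ Euler classes are zero. By Theorem \ref{duality}, $\tau$ therefore always extends to a twist on $Y\times T^k$ that has a T-dual on $\hat P$. This extension carries the flux classes $\gamma^j(\hat e_i)$ along the new circles. The main theorem says when we can do without this additional flux.

\begin{theorem}[Existence of T-duals]\label{existence}
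Let $\tau$ be a linear twist on a transgressive bundle $Y\to M$, for instance a Chern--Simons twist on a principal bundle. The following are equivalent.
\begin{enumerate}
\item For some connected finite complex $F'$, the pair $(Y\times F',\tau)$ has a T-dual.
\item The flux ideal $\cI(\tau)$ is a $\lambda$-ideal.
\item The pair $(Y\times T^k,\tau)$ has a T-dual $(\hat P,\hat\tau)$, with $\hat P$ the principal $U(N)^r$-bundle defined above.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (1), and (1) implies (2) by Proposition \ref{necessary}. Assume (2). Apply Lemma \ref{construct} to the first $r$ classes $\hat t_i$ of $\hat P$. We obtain a twist $\hat\tau$ and a homotopy $u$ on $W=Y\times_M\hat P$, with kernel $\cP=\prod_{i\leq r}(1+x_i\hat x_i)$. Let
\[
A=\Lambda(x_1,\dots,x_r,\hat x_1,\dots,\hat x_r)\subset K^*(F\times\hat F).
\]
We first show that for each $j>r$ there is a class $w_j\in K^{-1}(W)$ with
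\begin{equation}\label{wj}
w_j|_{F\times\hat F}\in\hat x_j+A.
\end{equation}

Since $\Psi\circ\iota$ is the unit, the map \eqref{Psi} induces a homomorphism
\[
\Psi_*:\pi_0\Gamma(Y;\cJ)\to K^0(Y,W)
\]
that commutes with the maps to $K^0(Y)$. By Corollary \ref{contains}, $\hat e_j$ is the image of a section $\sigma_j$ of $\cJ$. Then $\pi^*\hat t_j-\Psi_*\sigma_j$ maps to zero in $K^0(Y)$. So it is the coboundary of a class $w_j\in K^{-1}(W)$.

Now restrict from $Y$ to the fibre $F$. Here
\[
K^0(F,F\times\hat F)=K^{-1}(F\times\hat F)/K^{-1}(F),
\]
and $\pi^*\hat t_j$ restricts to $\hat x_j$. The class $\hat e_j$ comes from $M$, so it vanishes on $F$. Hence $\sigma_j|_F$ is the coboundary of an element of $\pi_1\Gamma(F;\cE)$. We have $\pi_*\Gamma(F;\cE)=K^*(F)\otimes K_*(F)$, and on this group
\[
\Psi(a\otimes z)=\cP^{-1}\cdot a\cdot(\cP/z)\in A.
\]
This proves \eqref{wj}.

Let $\theta_j\in K^{-1}(T^k)$, for $r<j\leq r+k$, be the standard generators. The virtual line bundle $\prod_j(1+\theta_jw_j)$ on $W\times T^k$ is an automorphism of every twist. Compose $u$ with it. The result is a homotopy between the pullbacks of $\tau$ and $\hat\tau$ to $(Y\times T^k)\times_M\hat P$, with kernel
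\[
\cP\cdot\prod_{j>r}\big(1+\theta_j(\hat x_j+a_j)\big),\qquad a_j\in A.
\]
For a subset $S\subset\{r+1,\dots,r+k\}$, the coefficient of $\theta_S$ in this kernel is $\pm\cP\hat x_S$, plus terms involving only proper subsets of the $\hat x_j$ with $j\in S$. So the slant product is block triangular. Each diagonal block is, up to signs, the isomorphism
\[
K_*(F)\to\Lambda(\hat x_1,\dots,\hat x_r)
\]
given by $\cP$. Hence the new homotopy is a T-duality.
\end{proof}

\section{Spherical T-duality}

In this section we specialise to sphere bundles, where no hypothesis on the twist is needed beyond the necessary one that it be trivial on the fibres. Let $Z=S(V)$, where $V$ is a real vector bundle of rank $2n\geq2$ with a Thom class $t\in\tilde K^0(M^V)=K^0(M,Z)$, and let $e$ be its Euler class. Such a K-orientation exists exactly when $V$ is spin$^c$. This covers principal $SU(2)$-bundles, and all oriented $V$ when $M$ has torsion-free cohomology.

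\subsection{The flux class}

Let $\mathcal M\to M$ be the bundle whose fibre over $m$ is the identity component of $\Map_*(S^{V_m},\BB)$. Its homotopy classes of sections are the elements of $h^2(M,Z)$ that vanish on a fibre. The formula $v\mapsto\kappa(t(\cdot),v)$ defines a fibrewise pointed map
\begin{equation}\label{thom}
M\times BU\to\mathcal M .
\end{equation}
On a fibre, it induces maps $\pi_{2j}BU\to\pi_{2n+2j}\BB$ for $j\geq1$. Every pointed map from a sphere to $BU$ factors through $\Sigma U$, so Proposition \ref{kappa}(1) shows that these take generators to generators. The odd homotopy groups vanish on both sides. Thus \eqref{thom} is a fibrewise weak equivalence, and we obtain the following.

\begin{proposition}\label{fluxclass}
Every twist $\tau$ on $Z$ that is trivial on the fibres is linear, and its flux class $\hat e(\tau)\in\tilde K^0(M)$ is unique.\qed
\end{proposition}

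The class $\hat e(\tau)$ plays the role of $\pi_*H$. It depends on $t$ and on the fixed choice of $\kappa$.

\subsection{Spherical T-dual pairs}

We can now describe all T-duals that are again sphere bundles. The dimension of the fibre is allowed to change.

\begin{theorem}[Spherical T-duality]\label{spherical}
Let $\tau$ be a twist on $Z$ that is trivial on the fibres, and let $\hat V$ be a real vector bundle of rank $2m\geq2$ on $M$. Then $(Z,\tau)$ has a T-dual with total space $\hat Z=S(\hat V)$ if and only if $\hat V$ has a K-orientation whose Euler class is $\hat e(\tau)$. For every such T-dual $(\hat Z,\hat\tau)$, the K-orientation can be chosen so that the flux class of $\hat\tau$ is $e$, and
\[
K^{\bullet+1}_\tau(Z)\cong K^\bullet_{\hat\tau}(\hat Z).
\]
\end{theorem}

\begin{proof}
Sufficiency follows from Proposition \ref{fluxclass} and Theorem \ref{duality}, and the isomorphism from Proposition \ref{iso}.

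Conversely, let $u$ be a T-duality. The sphere bundle $S(V\oplus\hat V)$ is the homotopy pushout of $Z\leftarrow W\to\hat Z$. So $u$ glues $\tau$ and $\hat\tau$ to a twist on $S(V\oplus\hat V)$. Let $\Theta\in\tilde h^2(M^{V\oplus\hat V})$ be its coboundary, which restricts to $\delta\tau$ on $M^V$ and to $\delta\hat\tau$ on $M^{\hat V}$. The kernel of $u$ has the form $1+bx\hat x$, and $b=\pm1$ because $u$ is a T-duality. Hence $\Theta$ restricts to a generator of $\pi_{2n+2m}\BB$ on each fibre.

Regard $\Theta$ as a fibrewise pointed map $S^{\hat V}\to\mathcal M$. Since \eqref{thom} is an equivalence, $\Theta=\kappa(t,\hat t)$ for a class $\hat t\in\tilde K^0(M^{\hat V})$. This class is a generator on each fibre, so it is a K-orientation. Let $\hat e$ be its Euler class. Restricting $\Theta$ to $M^V$ gives $\delta\tau=\kappa(t,\hat e)$, so that $\hat e=\hat e(\tau)$. Restricting to $M^{\hat V}$, and using the symmetry of $\kappa$, gives $\delta\hat\tau=\kappa(\hat t,e)$.
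\end{proof}

For instance, a principal $SU(2)$-bundle with associated bundle $E$ of rank $2$ carries a T-dual of $(Z,\tau)$ exactly when $\hat e(\tau)$ is a unit multiple of $2-[E]$. The criterion of Theorem \ref{existence} also becomes completely explicit.

\begin{theorem}\label{sphereexistence}
Let $\tau$ be a twist on $Z$ that is trivial on the fibres, and put $a=\pi^*\hat e(\tau)$. The equivalent conditions of Theorem \ref{existence} hold if and only if $a$ divides $\lambda^j(a)$ in $K^0(Z)$ for every $j\geq1$.
\end{theorem}

\begin{proof}
The local system $\cJ$ has rank one, and the section $s_1$ of Lemma \ref{generators} trivialises it. So $\cI(\tau)=(f)$, where $f\equiv a\pmod{\fm\fl}$. If $(a)$ is a $\lambda$-ideal, then $\fl=(a)$ and $f$ is a unit multiple of $a$. If $(f)$ is a $\lambda$-ideal, then $\fl=(f)$ by Corollary \ref{contains}, and $a$ is a unit multiple of $f$.
\end{proof}

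\subsection{Spherical T-duality computations}

We first return to the setting of \cite{MMS}. Let $M$ be a closed oriented $2n$-manifold, and let $\tau$ be the twist on $Z$ corresponding to an integer $l\in H^{4n-1}(Z;\ZZ)$. Let $\omega\in\tilde K^0(M)$ be the pullback of the Bott generator along a degree one map to $S^{2n}$. Up to sign, both $\delta\tau$ and $\kappa(t,l\omega)$ are $l$ times the class supported on the top cell of $M^V$. So $\hat e(\tau)=\pm l\omega$.

The operations $\lambda^j$ are additive on $\tilde K^0(S^{2n})=\ZZ$, so $l\omega$ divides every $\lambda^j(l\omega)$. Thus, for every $l$, the pair $(Z\times T^{n-1},\tau)$ is T-dual to a twisted principal $U(n)$-bundle $\hat P$, and
\[
K^{\bullet+n}_\tau(Z\times T^{n-1})\cong K^\bullet_{\hat\tau}(\hat P).
\]

Now take $M=S^{2n}$ with $n\neq1,2,4$, and let $l$ be odd. The Chern character of a K-theoretic Euler class is a unit multiple of the cohomological Euler class. So by Theorem \ref{spherical}, a spherical T-dual would come from a bundle of rank $2n$ with Euler number $\pm l$. No such bundle exists \cite{Mil}. The passage to other fibres is therefore necessary.

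Finally we give a pair with no T-dual at all. Let $M=\Sigma^2\CP^2$ and $Z=M\times SU(2)$. Here $e=0$, so every $a\in\tilde K^0(M)$ is the flux class of a twist, and $K^0(Z)=K^0(M)$. For suitable generators $u_4,u_6$ of the cohomology of $M$, the Chern characters of these classes are
\[
\ch(a)=k\,u_4+\big(\tfrac k2+m\big)u_6,\qquad k,m\in\ZZ,
\]
and the $7$-flux of the twist is $\pm k\,u_4\times[S^3]$. Products in $\tilde K^0(M)$ vanish, so $(a)=\ZZ a$ and $\lambda^j(a)=\pm\psi^j(a)/j$.

If $k$ is odd, both components of $\ch(a)$ are nonzero, so $\lambda^2(a)\notin\ZZ a$. Hence no twist with this $7$-flux has a T-dual, whatever the dual fibre, even after multiplication by a connected finite complex. If $k$ is even, the choice $m=-k/2$ gives $\lambda^j(a)=\pm ja$, and Theorem \ref{existence} supplies a T-dual.

\begin{remark}
Proposition \ref{necessary} applies to every twist that is trivial on the fibres, but in rank greater than one we have proved its converse only for linear twists. Some restriction on the flux is already needed in the classical theory for torus bundles \cite{MR,BRS}. We have also not determined the smallest torus that suffices in Theorem \ref{existence}. When $\cI(\tau)$ is not a $\lambda$-ideal, Proposition \ref{necessary} rules out every T-dual that is a bundle of spaces. Whether such pairs have natural noncommutative T-duals, as suggested in \cite{BEM14}, remains open.
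\end{remark}

\end{document}
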